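\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\prox}{prox}

\title{An adjoint method for the solutions of parametric definable convex programs without regularity or uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

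\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We prove that the solution of a definable convex program, and not only its value, can be differentiated by an adjoint method without uniqueness, smoothness, strict complementarity or any second-order condition. The method is backpropagation through a nonexpansive solver, such as a primal-dual, Douglas--Rachford or forward-backward iteration, to which one adds an anchor of weight $c/k$ with $c>1$. The derivatives of the iterates converge at a polynomial rate to the derivative of the selected solution. This holds outside a set of parameters of lower dimension, and also along that set in tangent directions. In particular, it gives convergent gradients for bilevel programs whose convex lower level has many solutions. The statement is false for $c=1$. It is also false without an anchor: we build a semialgebraic convex program for which backpropagation through a convergent Douglas--Rachford iteration is wrong at almost every parameter of an interval.

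\section{Introduction}

\paragraph{Parametric optimization and derivatives of solutions.}
Optimal design, hyperparameter tuning and learning with optimization layers lead to functions of the form
\begin{equation}\label{eq:phi}
\varphi(\theta)=\Phi(x^*(\theta),\theta),
\end{equation}
where $x^*(\theta)$ solves an inner problem depending on $\theta\in\R^q$. If $\Phi$ is the inner objective, $\varphi$ is a value function. Bolte, Pauwels and Traor\'e \cite{BPT} showed that, for definable data, C\'ea's adjoint formula \cite{Cea} then produces a conservative field, even when solutions are neither unique nor differentiable. In that case optimality removes the derivative of $x^*$ from the formula. For a general $\Phi$ this derivative is needed, and the methods that compute it rely on the regularity which \cite{BPT} avoids; see \cite[Section~2.3]{BPT}.

To see why, write the inner problem as $x=T(x,\theta)$, where $T$ is one step of a solver, and let $[A\ B]$ be the Jacobian of $T$ in $(x,\theta)$. Implicit differentiation solves $(I-A)J=B$ at a solution. Algorithmic differentiation propagates
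\begin{equation}\label{eq:piggy}
J_{k+1}=A_kJ_k+B_k
\end{equation}
along the iterates. Both are justified for contractions. But solvers for convex programs are only nonexpansive, and $I-A$ can be singular at solutions that are degenerate or not isolated. This may happen for every $\theta$, so taking a generic parameter does not restore regularity.

\paragraph{Differentiating solvers in the definable world.}
We consider the anchored iteration
\begin{equation}\label{eq:anchor}
x_{k+1}=\beta_kS(x_k,\theta)+(1-\beta_k)T(x_k,\theta),\qquad \beta_k=\frac{c}{k+c+1},
\end{equation}
where $T(\cdot,\theta)$ is nonexpansive and $S(\cdot,\theta)$ is $\mu$-Lipschitz with $\mu<1$. For constant $S$ this is Halpern's scheme, whose limit $x^*(\theta)$ is the solution closest to the anchor. Our main result, Theorem~\ref{thm:main}, says that if the data are definable in a polynomially bounded structure (for example semialgebraic) and $c(1-\mu)>1$, then the derivatives of the iterates converge to the derivative of $x^*$. Convergence holds in all tangent directions of a finite partition of the parameter set into manifolds. Nothing is assumed about the fixed points except that there is one.

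The proof uses a Lipschitz vector field $\xi$ that solves the linearized fixed point equation at \emph{every} point, up to an error proportional to the residual at that point. The constants stay bounded as the anchor vanishes. The difference $J_k-\xi(x_k)$ is then damped by the anchor and forced essentially by the lengths of the steps, which we show to be summable.

Section~\ref{sec:failure} shows that the anchor matters. The classical weight $1/(k+2)$ fails on a linear problem. With no anchor, a convergent splitting method can fold an interval of parameters infinitely many times while keeping most of its length, so that its derivatives never approach the right value.

\paragraph{Applications and scope.}
The theorem covers linear, second-order cone and semidefinite programs (Section~\ref{sec:conic}), and bilevel programs with a convex lower level (Section~\ref{sec:bilevel}). Unlike \cite{BPT}, it needs a convex, or more generally monotone, inner problem. In exchange, $\Phi$ is arbitrary and no exact solver is called. Our constants depend on $\theta$, and $x^*$ may jump between the pieces of the partition. We do not know whether the anchor can be dropped for the proximal gradient method; Remark~\ref{rem:plain} only bounds its derivatives.

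\paragraph{Related work on the differentiation of solvers.}
Convergence of \eqref{eq:piggy} for smooth contractions goes back to \cite{Gilbert,Christianson}. The closest result to ours is that of Bolte, Pauwels and Vaiter \cite{BPV}, who treat nonsmooth maps through conservative Jacobians, under a uniform bound $\norm{A}\le\rho<1$. Other convergence results assume partial smoothness with nondegeneracy \cite{MO}, a Morse--Bott condition \cite{AM}, or the structure of Sinkhorn's algorithm \cite{PV}. Guarantees for implicit differentiation assume invertibility \cite{Agrawal,BLPS}.

The iteration \eqref{eq:anchor} comes from \cite{Halpern,Moudafi}, and its $O(1/k)$ residual bound from \cite{SS,Lieder}. It is differentiated in \cite{Liu} to solve bilevel programs; the guarantees given there without uniqueness concern optimal values and minimizers. Schechtman \cite{Schechtman} described the limits of gradients in a definable family. This concerns the exact regularization path, whereas the iterates $(x_k)_k$ do not form a definable family.

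Our vector field is obtained by Mostowski's lifting method \cite{Mostowski,Parusinski}, using the uniform Lipschitz stratifications of Halupczok and Yin \cite{HY}. The estimate it satisfies is an infinitesimal form of bi-Lipschitz contact equivalence \cite{BCFR,RV}. Lipschitz stratifications were applied to the subgradient method in \cite{LS,CS}.

\paragraph{Notations.}
We write $\norm{\cdot}$ for the Euclidean norm and the associated operator norm, $e_i$ for the canonical basis, and $\mathcal B(\rho)$ for the closed ball of radius $\rho$ centered at $0$. We set $\dist(y,\emptyset)=\infty$. If $F$ is $C^1$ on a manifold $M$, its derivative along $M$ is $D_MF$. The letter $C$ denotes constants that may change from line to line.

\section{The anchored adjoint method: conic case}\label{sec:conic}

We first state the result for conic programs. The general case is in Section~\ref{sec:general}.

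\subsection{Preliminaries}
Let $K$ be a closed convex semialgebraic cone, with polar $K^\circ$, and let $\ell,E,b$ be semialgebraic $C^1$ functions of $\theta\in\R^q$. Consider
\begin{equation}\label{eq:conic}
\min_u\ \{\ip{\ell(\theta),u}: E(\theta)u+b(\theta)\in K\}.
\end{equation}
Let $\Theta$ be the set of parameters for which a KKT pair $x=(u,\lambda)$ exists. With $\tau=1/(1+\operatorname{tr}E^{\mathsf T}E)$, the primal-dual step of \cite{CP} is $T(x,\theta)=(u^+,\lambda^+)$, where
\[
u^+=u-\tau(\ell+E^{\mathsf T}\lambda),\qquad
\lambda^+=\Pi\big(\lambda+\tau(E(2u^+-u)+b)\big),
\]
and $\Pi$ is the projection onto $K^\circ$. Its fixed points are the KKT pairs. Let $x^*(\theta)$ be the KKT pair that minimizes the Euclidean norm given by
\[
\norm{x}_\theta^2=\norm{u}^2+\norm{\lambda}^2-2\tau\ip{Eu,\lambda}.
\]
Let $D_T(x,\theta)$ be the set of matrices $[A\ B]$ obtained by applying the chain rule to $T$, with any element of the Clarke Jacobian of $\Pi$. These are the matrices used by algorithmic differentiation.

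\subsection{The adjoint method}
Fix a $C^1$ function $\Phi$ and define $\varphi$ by \eqref{eq:phi}.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Method AAM} (anchored adjoint method). Given $\theta\in\Theta$ and $k\ge1$, set $\beta_j=2/(j+3)$ and $x_0=0$.
\begin{enumerate}
\item For $j=0,\dots,k-1$, set $x_{j+1}=(1-\beta_j)T(x_j,\theta)$ and choose $[A_j\ B_j]\in(1-\beta_j)D_T(x_j,\theta)$.
\item Set $p_k=\nabla_x\Phi(x_k,\theta)$, and $p_j=A_j^{\mathsf T}p_{j+1}$ for $j=k-1,\dots,1$.
\item Return $g_k=\nabla_\theta\Phi(x_k,\theta)+\sum_{j<k}B_j^{\mathsf T}p_{j+1}$.
\end{enumerate}}}
\end{center}

The vectors $p_j$ are the adjoint states of the solver. If $J_k$ is given by \eqref{eq:piggy} with $J_0=0$, then
\begin{equation}\label{eq:gk}
g_k=\nabla_\theta\Phi(x_k,\theta)+J_k^{\mathsf T}\nabla_x\Phi(x_k,\theta).
\end{equation}

\begin{theorem}\label{thm:conic}
There is a finite partition of $\Theta$ into semialgebraic $C^1$ manifolds $M$, on each of which $x^*$ is $C^1$, such that for all $\theta\in M$ and $d\in T_\theta M$,
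\[
J_kd\to D_Mx^*(\theta)d\qquad\text{and}\qquad\ip{g_k,d}\to D_M\varphi(\theta)d .
\]
The first convergence has a polynomial rate. In particular, $g_k\to\nabla\varphi(\theta)$ on an open subset of full measure in $\Theta$.
\end{theorem}

This is a special case of Theorem~\ref{thm:main}, as checked in Section~\ref{sec:bilevel}.

\subsection{Comparison with alternative methods}
The backward pass costs a constant multiple of the forward pass, provided the iterates are stored. No linear system is solved. The next example shows that the linearized equation may contain no information at all.

\begin{example}
Let $T(\cdot,\theta)$ be the proximal map of $x\mapsto(x-\theta)^4/4$ on $\R$, so that $x^*(\theta)=\theta$. At the solution, $A=1$ and $B=0$. Implicit differentiation yields $0\cdot J=0$ for every $\theta$, and the least-norm solution $J=0$ is wrong. By Theorem~\ref{thm:main}, the anchored derivatives converge to $1$ for all but finitely many $\theta$. At $\theta=0$, with $x_0=J_0=0$ and $S=0$, they all vanish. So an exceptional set is unavoidable.
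\end{example}

\section{Elements of nonsmooth analysis and o-minimality}

\subsection{Conservative Jacobians}
\begin{definition}[\cite{BP}]
Let $F\colon\R^N\to\R^n$ be locally Lipschitz. A locally bounded map $D_F\colon\R^N\rightrightarrows\R^{n\times N}$ with closed graph and nonempty values is a \emph{conservative Jacobian} for $F$ if, along every absolutely continuous curve $y$, for almost every $t$ one has $\frac{d}{dt}F(y(t))=V\dot y(t)$ for all $V\in D_F(y(t))$.
\end{definition}

The Clarke Jacobian of a locally Lipschitz definable map is conservative, and the chain rule preserves conservativity \cite{BP}.

\subsection{Polynomially bounded structures}
We fix an o-minimal structure on $(\R,+,\cdot)$ that is \emph{polynomially bounded}: every definable function $\R\to\R$ is bounded by a polynomial near $+\infty$. Semialgebraic sets and globally subanalytic sets are examples. We use cell decomposition, definable choice and uniform finiteness freely \cite{vdDM}, together with two further facts.

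\begin{itemize}
\item[(F1)] If $F$ and $D_F$ are definable, there is a finite definable $C^1$ stratification of $\R^N$ such that $F$ is $C^1$ on each stratum $M$, and $Vd=D_MF(y)d$ for all $y\in M$, $V\in D_F(y)$ and $d\in T_yM$. This is \cite[Theorem~4]{BP} applied to each row.
\item[(F2)] A bounded definable curve $\beta\mapsto y(\beta)$, $\beta\in(0,1]$, has a limit at $0$. It is $C^1$ near $0$, with $\norm{y'(\beta)}=O(\beta^{\gamma-1})$ for some $\gamma>0$. Indeed, each coordinate of $y'$ is integrable near $0$, and is either zero or equivalent to a multiple of a power of $\beta$ \cite{Miller}.
\end{itemize}

\subsection{Lipschitz stratifications}
Consider closed sets $\emptyset=X^{-1}\subset X^0\subset\dots\subset X^N=X\subset\R^N$ such that each $X^j\setminus X^{j-1}$ is empty or a $C^1$ manifold of dimension $j$. For $y\in X$, let $P_y$ be the orthogonal projector onto the tangent space at $y$ of the manifold containing $y$. A vector field $\eta$ is \emph{tangent on} $X^j$ if $P_y\eta(y)=\eta(y)$ for all $y\in X^j$.

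\begin{proposition}[\cite{Mostowski,Parusinski,HY}]\label{prop:HY}
Let $X$ range over a definable family of closed subsets of $\R^N$ of equal dimension. There are a constant $\kappa$ and a definable family of filtrations as above with the following property. If $\eta\colon\R^N\to\R^N$ is $\Lambda$-Lipschitz and tangent on $X^{j-1}$, then $y\mapsto P_y\eta(y)$ is $\kappa\Lambda$-Lipschitz on $X^j$.
\end{proposition}

It is essential that $\kappa$ be the same for the whole family. We derive this form from \cite{HY} in the appendix.

\section{The anchored adjoint method: general case}\label{sec:general}

\begin{assumptions}\label{ass}\hfill
\begin{itemize}
\item[(i)] The maps $T,S\colon\R^n\times\R^q\to\R^n$ are locally Lipschitz and definable, with definable conservative Jacobians $D_T,D_S$.
\item[(ii)] The set $\Theta\subset\R^q$ is definable, and $\Fix T(\cdot,\theta)\ne\emptyset$ for $\theta\in\Theta$.
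\item[(iii)] There is $\mu\in[0,1)$ and, for each $\theta\in\Theta$, a Euclidean norm $\norm{\cdot}_\theta$ on $\R^n$ such that, for all $x$, $\norm{A}_\theta\le1$ for $[A\ B]\in D_T(x,\theta)$ and $\norm{A}_\theta\le\mu$ for $[A\ B]\in D_S(x,\theta)$.
\end{itemize}
\end{assumptions}

Integrating along segments shows that $T(\cdot,\theta)$ is nonexpansive and $S(\cdot,\theta)$ is $\mu$-Lipschitz for $\norm{\cdot}_\theta$. We put
\[
T_\beta=\beta S+(1-\beta)T,\qquad D_\beta=\beta D_S+(1-\beta)D_T .
\]
For $\beta\in(0,1]$, the map $T_\beta(\cdot,\theta)$ is a contraction of ratio $1-(1-\mu)\beta$. Let $z_\beta(\theta)$ be its fixed point. By Lemma~\ref{lem:forward} below, $z_\beta(\theta)$ tends, as $\beta\downarrow0$, to the unique $x^*(\theta)\in\Fix T(\cdot,\theta)$ such that
\begin{equation}\label{eq:VI}
\ip{x^*-S(x^*,\theta),\,x-x^*}_\theta\ge0\qquad\text{for all }x\in\Fix T(\cdot,\theta).
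\end{equation}
In particular, $x^*$ is definable.

\begin{theorem}[Main result]\label{thm:main}
Let Assumptions~\ref{ass} hold and let $c(1-\mu)>1$. There is a finite partition of $\Theta$ into definable $C^1$ manifolds $M$, on each of which $x^*$ is $C^1$, with the following property. For each $\theta\in M$ there is $\gamma>0$ such that, for any $x_0$, any $J_0$ and any choice of $[A_k\ B_k]\in D_{\beta_k}(x_k,\theta)$, the sequences \eqref{eq:anchor} and \eqref{eq:piggy} satisfy
\[
\norm{x_k-T(x_k,\theta)}=O(1/k),\qquad \norm{x_k-x^*(\theta)}=O(k^{-\gamma}),
\]
and
\begin{equation}\label{eq:main}
\norm{J_kd-D_Mx^*(\theta)d}=O(k^{-\gamma})\qquad\text{for all }d\in T_\theta M .
\end{equation}
\end{theorem}

\begin{remark}
Let $\theta(\cdot)$ be an absolutely continuous curve in $\Theta$. At almost every $t$, its velocity is tangent to the piece $M$ that contains $\theta(t)$. Hence, if $x^*\circ\theta$ is absolutely continuous,
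\[
\frac{d}{dt}x^*(\theta(t))=\lim_{k\to\infty}J_k(\theta(t))\,\dot\theta(t)\qquad\text{for almost every }t .
\]
This is the analogue for solutions of the chain rule proved for values in \cite{BPT}.
\end{remark}

\subsection{Preliminary results on the iterates}
The first lemma sharpens the usual $O(1/k)$ bound on the steps \cite{SS} to a summable one.

\begin{lemma}\label{lem:forward}
Let $\theta\in\Theta$ and $c(1-\mu)>1$. Then $z_\beta(\theta)\to x^*(\theta)$ as $\beta\downarrow0$. There is $\gamma>0$, independent of $x_0$, such that
\[
\norm{x_k-z_{\beta_k}(\theta)}+\norm{x_k-x^*(\theta)}=O(k^{-\gamma}),\qquad
\norm{x_{k+1}-x_k}=O(k^{-1-\gamma}).
\]
Moreover, $\norm{x_k-T(x_k,\theta)}=O(1/k)$.
\end{lemma}

\begin{proof}
We drop $\theta$ and work with the inner product of $\norm{\cdot}_\theta$. Let $x\in\Fix T$ and $z=z_\beta$ with $\beta<1$. Since $I-T$ is monotone and $(1-\beta)(z-Tz)=-\beta(z-Sz)$, we have $\ip{z-Sz,z-x}\le0$. As $I-S$ is $(1-\mu)$-strongly monotone, this gives $(1-\mu)\norm{z-x}\le\norm{x-Sx}$. By (F2), $z_\beta$ has a limit $x^*$. This limit is a fixed point of $T$ and satisfies \eqref{eq:VI}, which has at most one solution by strong monotonicity.

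Also by (F2), there is $\gamma>0$ with $\norm{z_{\beta_k}-z_{\beta_{k+1}}}=O(k^{-1-\gamma})$. We take $\gamma<\min(1,\lambda)$, where $\lambda=c(1-\mu)-1>0$. Then
\[
\norm{x_{k+1}-z_{\beta_{k+1}}}\le(1-(1-\mu)\beta_k)\norm{x_k-z_{\beta_k}}+O(k^{-1-\gamma}),
\]
and Lemma~\ref{lem:chung} proves the first estimate.

Now put $u_k=(k+c+1)(x_{k+1}-x_k)$ and $p=x^*-Sx^*$. We have
\[
x_{k+1}-x_k=T_{\beta_k}x_k-T_{\beta_k}x_{k-1}+(\beta_{k-1}-\beta_k)p_k,
\]
where $p_k=Tx_{k-1}-Sx_{k-1}=p+O(k^{-\gamma})$. Multiplying by $k+c+1$ gives
\begin{equation}\label{eq:uk}
\Big\lVert u_k-\frac{c}{k+c}\,p_k\Big\rVert\le\Big(1-\frac{\lambda}{k+c}\Big)\norm{u_{k-1}}.
\end{equation}
So $(u_k)$ is bounded. Since $x_k-Tx_k=x_k-x_{k+1}+\beta_k(Sx_k-Tx_k)$, the residual is $O(1/k)$. Squaring \eqref{eq:uk}, we obtain
\[
\norm{u_k}^2\le\Big(1-\frac{\lambda}{k+c}\Big)\norm{u_{k-1}}^2+2c\ip{x_{k+1}-x_k,p}+O(k^{-1-\gamma}).
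\]
The middle term telescopes. Set $V_k=\norm{u_k}^2-2c\ip{x_{k+1}-x^*,p}$, so that $V_k=\norm{u_k}^2+O(k^{-\gamma})$. Then
\[
V_k\le\Big(1-\frac{\lambda}{k+c}\Big)V_{k-1}+O(k^{-1-\gamma}).
\]
By Lemma~\ref{lem:chung}, $\norm{u_k}^2=O(k^{-\gamma})$. It remains to replace $\gamma$ by $\gamma/2$.
\end{proof}

\subsection{Lipschitz solutions of the linearized equation}
This is the geometric step. It uses neither contraction nor convexity.

\begin{proposition}\label{prop:lift}
Let Assumption~\ref{ass}\,\textup{(i)} hold and let $\rho\colon\R^q\to(0,\infty)$ be definable. There is a definable set $Z\subset\R^q$ of dimension less than $q$ with the following property. For $\theta\notin Z$ and $1\le i\le q$, there are $C,\varepsilon>0$ and a definable map
\[
\xi\colon\mathcal B(\rho(\theta))\times(0,\varepsilon]\to\R^n,
\]
bounded by $C$ and $C$-Lipschitz in its first argument, such that for all $(x,\beta)$ in its domain:
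\begin{itemize}
\item[\rm(a)] for all $[A\ B]\in D_\beta(x,\theta)$,
\[
\norm{A\,\xi(x,\beta)+Be_i-\xi(x,\beta)}\le C\norm{x-T_\beta(x,\theta)};
\]
\item[\rm(b)] if $x=T_\beta(x,\theta)$, there is a $C$-Lipschitz $C^1$ curve $x(\cdot)$ on $[-\varepsilon,\varepsilon]$ with $x(0)=x$, $x'(0)=\xi(x,\beta)$ and $x(t)=T_\beta(x(t),\theta+te_i)$.
\end{itemize}
\end{proposition}

\begin{proof}
It is enough to treat one index $i$. Write parameters as $(t,\theta')$, where $t$ is the $i$-th coordinate.

\emph{Step 1: the family to be stratified.}
Take a stratification of $\R^n\times\R^q$ on which (F1) holds for both $T$ and $S$. Let $\Sigma_j$ be the union of the strata of dimension at most $j$, which is closed. For $\theta'\in\R^{q-1}$ and $\beta\in(0,1]$, define closed nowhere dense subsets of $\R^{1+2n}$ by
\[
Y_*=\R\times\R^n\times\{0\},\qquad
Y_j=\{(t,x,x-T_\beta(x,t,\theta')):(x,t,\theta')\in\Sigma_j\},
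\]
for $0\le j\le n+q$. Let $(s_j)$ be the canonical basis of $\R^{n+q+2}$, indexed by $j\in\{*,0,\dots,n+q\}$, and put
\[
X=\big(\R^{1+2n}\times\{0\}\big)\cup\bigcup_j\big(Y_j\times\R s_j\big)\subset\R^N .
\]
We apply Proposition~\ref{prop:HY} to this family, with parameter $(\theta',\beta)$. Points of $\R^N$ are written $y=(t,x,w,s)$, and $e$ is the unit vector of the $t$-axis.

\emph{Step 2: the exceptional set.}
For $\theta=(t_0,\theta')$, let $Q=\{(t_0,x,0,0):\norm{x}\le\rho(\theta)\}$. Call $\theta$ \emph{regular} if there is $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq:transv}
\norm{P_ye}\ge\varepsilon\qquad\text{whenever }\beta\le\varepsilon,\ y\in X,\ \dist(y,Q)\le\varepsilon .
\end{equation}
The set $Z$ of non-regular parameters is definable. Suppose it has dimension $q$. Then it contains a nontrivial segment parallel to $e_i$ on which $\rho$ is bounded. Choose $R$ such that $\mathcal B(R)$ contains the $1$-neighborhoods of the sets $Q$ along this segment, and let
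\[
V(\varepsilon,\beta)=\{\ip{y,e}:y\in X\cap\mathcal B(R),\ \norm{P_ye}<\varepsilon\}\subset\R .
\]
For $t\in V(\varepsilon,\beta)$, choose a corresponding point $y(t)$, definably in $(t,\varepsilon,\beta)$. By uniform finiteness, $V(\varepsilon,\beta)$ splits into boundedly many points and intervals on which $y(\cdot)$ is $C^1$, has monotone coordinates, and stays in one manifold $X^j\setminus X^{j-1}$. On such an interval,
\[
1=\ip{y'(t),e}=\ip{y'(t),P_{y(t)}e}\le\varepsilon\norm{y'(t)},
\]
and the curve has length at most $2NR$. So, for an integer $L$ independent of $(\varepsilon,\beta)$, the set $V(\varepsilon,\beta)$ is a union of at most $L$ intervals of length at most $L\varepsilon$.

Let $(t,\theta')$ be on the segment and $\varepsilon\in(0,1)$. By non-regularity, the definable set of $\beta$ with $\dist(t,V(\varepsilon,\beta))\le\varepsilon$ accumulates at $0$. It therefore contains all small $\beta>0$. Thus any $L+1$ distinct points of the segment are within $\varepsilon$ of $V(\varepsilon,\beta)$ for a common $\beta$, and two of them are within $(L+2)\varepsilon$ of each other. Letting $\varepsilon\to0$ gives a contradiction. Hence $\dim Z<q$.

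\emph{Step 3: a tangent field that moves the parameter.}
Fix a regular $\theta$ and $\varepsilon$ as in \eqref{eq:transv}, and let $\varepsilon_j=2^{-j-1}\varepsilon$. We construct vector fields $\eta_j$ on $\R^N$, for $-1\le j\le N$, depending definably on $\beta\in(0,\varepsilon]$. They are bounded and Lipschitz uniformly in $\beta$, the field $\eta_j$ is tangent on $X^j$, and
\begin{equation}\label{eq:inv}
\ip{\eta_j(y),e}\ge1\qquad\text{for }y\in X^j\text{ with }\dist(y,Q)\le\varepsilon_j .
\end{equation}
Start with $\eta_{-1}=0$. Given $\eta_{j-1}$, put $\delta(y)=\min\{1,\dist(y,X^{j-1})\}$. There is $C_j$, independent of $\beta$, such that
\[
\ip{P_y\eta_{j-1}(y),e}\ge1-C_j\delta(y)\qquad\text{for }y\in X^j\text{ with }\dist(y,Q)\le\varepsilon_j .
\]
If $\delta(y)\ge\varepsilon_j$, this follows from boundedness. Otherwise, a nearest point of $X^{j-1}$ lies within $\varepsilon_{j-1}$ of $Q$. There we can use \eqref{eq:inv} for $\eta_{j-1}$, and $P\eta_{j-1}$ is Lipschitz on $X^j$ by Proposition~\ref{prop:HY}. Now define on $X^j$
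\[
\eta_j(y)=P_y\big(\eta_{j-1}(y)+C_j\varepsilon^{-2}\delta(y)\,e\big).
\]
This field is uniformly Lipschitz by Proposition~\ref{prop:HY}, and it satisfies \eqref{eq:inv} by \eqref{eq:transv}. We extend each coordinate to $\R^N$ by McShane's infimum formula followed by a truncation, which keeps it definable, bounded and Lipschitz. (If $X^j$ is empty, we take $\eta_j=0$.) Let $\eta=\eta_N=(\eta_t,\eta_x,\eta_w,\eta_s)$.

\emph{Step 4: the flow of $\eta$ preserves each $Y_j\times\{0\}$.}
At every $y\in X$, the vectors $\pm\eta(y)$ are tangent to a manifold contained in the closed set $X$. By the Bony--Brezis theorem \cite{Brezis}, the flow preserves $X$ in both time directions. Outside the nowhere dense set $\bigcup_jY_j\times\{0\}$, the set $X$ agrees with $\{s=0\}$ near each point of that subspace. So $\eta_s=0$ on $\{s=0\}$ by continuity, and the flow preserves $\{s=0\}$. It then preserves $X\setminus\{s=0\}$, which is the disjoint union of the relatively open sets $Y_j\times(\R\setminus\{0\})s_j$. Hence it preserves each of these sets and, letting $s\to0$, each $Y_j\times\{0\}$. In particular, $\eta_w=0$ on $Y_*\times\{0\}$.

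\emph{Step 5: conclusion.}
For $\norm{x}\le\rho(\theta)$, put $y_0=(t_0,x,0,0)\in Q$ and
\[
\xi(x,\beta)=\eta_x(y_0)/\eta_t(y_0).
\]
Since $\eta_t(y_0)\ge1$, this map is bounded and Lipschitz in $x$, uniformly in $\beta$.

Let $w=x-T_\beta(x,\theta)$ and $y=(t_0,x,w,0)$. Then $y\in(Y_j\setminus Y_{j-1})\times\{0\}$ for some $j\ge0$, with $Y_{-1}=\emptyset$. By Step 4, the $C^1$ flow line through $y$ stays in this set, so it lies over a single stratum. Differentiating it and using (F1), we get for every $[A\ B]\in D_\beta(x,\theta)$
\[
\eta_w(y)=\eta_x(y)-A\eta_x(y)-\eta_t(y)Be_i .
\]
The matrices $A,B$ are bounded on the ball uniformly in $\beta$, and $\norm{\eta(y)-\eta(y_0)}\le C\norm{w}$. Replacing $y$ by $y_0$, where $\eta_w=0$, and dividing by $\eta_t(y_0)$ gives (a).

If $w=0$, the flow line through $y_0$ stays in $(Y_*\cap Y_{n+q})\times\{0\}$, so it consists of fixed points. During a time independent of $x$ and $\beta$, it remains within $\varepsilon_N$ of $Q$, where $\eta_t\ge1$. Parametrizing it by $t-t_0$ and decreasing $\varepsilon$ gives (b).
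\end{proof}

\subsection{Convergence of the derivatives}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The estimates on $x_k$ are in Lemma~\ref{lem:forward}. For \eqref{eq:main} we use induction on $\dim\Theta$, the case of dimension zero being trivial. Partition $\Theta$ into $C^1$ cells on which $x^*$ is $C^1$. Each cell is the image of some $\R^m$ by a definable $C^1$ diffeomorphism $\psi$. Composing with $\psi$ replaces $B_k$ by $B_kD\psi$ and $J_k$ by $J_kD\psi$, and preserves Assumptions~\ref{ass}. So we may suppose that $\Theta=\R^q$ and that $x^*$ is $C^1$. It suffices to prove \eqref{eq:main} for $d=e_i$ outside a definable set of dimension less than $q$. Indeed, we can then remove the closure of the union of these sets and apply the induction hypothesis to it.

Apply Proposition~\ref{prop:lift} with $\rho=\norm{x^*}+1$, and let $\theta\notin Z$. For small $\beta$, the point $z_\beta(\theta)$ lies in $\mathcal B(\rho(\theta))$. By (b) and uniqueness of the fixed point, $t\mapsto z_\beta(\theta+te_i)$ is $C^1$ and $C$-Lipschitz on $[-\varepsilon,\varepsilon]$, and
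\[
\partial_iz_\beta(\theta)=\xi(z_\beta(\theta),\beta).
\]
By (F2), $\lim_{\beta\downarrow0}\partial_iz_\beta(\theta+te_i)$ exists for each such $t$. By dominated convergence, it equals $\partial_ix^*(\theta+te_i)$ for almost every such $t$. So the definable set of $\theta\notin Z$ at which this limit differs from $\partial_ix^*(\theta)$ meets each line parallel to $e_i$ in a null set. Its dimension is less than $q$, and we add it to $Z$. For $\theta\notin Z$, (F2) now gives $\gamma>0$ with
\begin{equation}\label{eq:bias}
\norm{\xi(z_\beta(\theta),\beta)-\partial_ix^*(\theta)}=O(\beta^\gamma).
\end{equation}

For large $k$ we have $x_k\in\mathcal B(\rho(\theta))$, and we set $\xi_k=\xi(x_k,\beta_k)$. Then
\begin{equation}\label{eq:key}
J_{k+1}e_i-\xi_{k+1}=A_k(J_ke_i-\xi_k)+(A_k\xi_k+B_ke_i-\xi_k)+(\xi_k-\xi_{k+1}).
\end{equation}
Since $T_{\beta_k}(x_k,\theta)=x_{k+1}$, property (a) bounds the second term by $C\norm{x_{k+1}-x_k}$. By Lemma~\ref{lem:beta}, after decreasing $\gamma$, the third term is at most $C\norm{x_{k+1}-x_k}+C(\beta_k^\gamma-\beta_{k+1}^\gamma)$. We decrease $\gamma$ again, so that $\gamma<1$ and Lemma~\ref{lem:forward} holds with this exponent. This yields
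\[
\norm{J_{k+1}e_i-\xi_{k+1}}_\theta\le(1-(1-\mu)\beta_k)\norm{J_ke_i-\xi_k}_\theta+O(k^{-1-\gamma}).
\]
By Lemma~\ref{lem:chung}, $J_ke_i-\xi_k=O(k^{-\gamma})$. Finally,
\[
\norm{\xi_k-\xi(z_{\beta_k}(\theta),\beta_k)}\le C\norm{x_k-z_{\beta_k}(\theta)}=O(k^{-\gamma}),
\]
and \eqref{eq:bias} concludes the proof.
\end{proof}

\subsection{Conic and bilevel programs}\label{sec:bilevel}
For any $C^1$ function $\Phi$, Theorem~\ref{thm:main} and \eqref{eq:gk} give $\ip{g_k,d}\to D_M\varphi(\theta)d$ for $d\in T_\theta M$.

\begin{proof}[Proof of Theorem~\ref{thm:conic}]
Take $S=0$, $\mu=0$ and $c=2$. Only Assumption~\ref{ass}\,(iii) needs checking. Let $H$ be the positive definite matrix of $\norm{\cdot}_\theta^2$. As observed in \cite{HeYuan}, the point $x^+=T(x,\theta)$ satisfies
\[
\tau^{-1}H(x-x^+)\in\big(\ell+E^{\mathsf T}\lambda^+,\ \mathcal N(\lambda^+)-Eu^+-b\big),
\]
where $\mathcal N$ is the normal cone to $K^\circ$. The right-hand side is monotone in $x^+$, so $T(\cdot,\theta)$ is nonexpansive for $\norm{\cdot}_\theta$. The block $A$ of an element of $D_T$ is the same scheme with $\ell=0$, $b=0$, and $\Pi$ replaced by a symmetric matrix $W$ with spectrum in $[0,1]$. Then $\mathcal N$ is replaced by the monotone relation $\{(Wv,\tau^{-1}(v-Wv))\}_v$, and the same argument gives $\norm{A}_\theta\le1$.
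\end{proof}

\begin{remark}[Bilevel programs]
Let $T$ satisfy Assumptions~\ref{ass} for the standard norm, and let its fixed points be the minimizers of a convex lower-level problem, as for the proximal gradient map. Suppose that $\nabla_x\Phi$ is definable and locally Lipschitz, and that $\Phi(\cdot,\theta)$ is strongly convex with Lipschitz gradient, uniformly in $\theta$. For small $\alpha>0$, the map $S=I-\alpha\nabla_x\Phi$ and its Clarke Jacobian satisfy the assumptions. By \eqref{eq:VI}, $\varphi(\theta)$ is the minimum of $\Phi(\cdot,\theta)$ over all lower-level solutions. So, when $c(1-\mu)>1$, backpropagation through the scheme of \cite{SS,Liu} converges to the gradient of this optimistic value for almost every $\theta\in\Theta$.
\end{remark}

\begin{remark}[No anchor]\label{rem:plain}
Let Assumptions~\ref{ass} hold with $\Theta=\R^q$ and the standard norm. Consider $x_{k+1}=T(x_k,\theta)$ with $x_0=0$, $J_0=0$ and $[A_k\ B_k]\in D_T(x_k,\theta)$. Then $\norm{x_k}\le2\dist(0,\Fix T(\cdot,\theta))$. Apply Proposition~\ref{prop:lift} with $S=T$, a definable radius larger than this bound, and one fixed $\beta$. For $\theta\notin Z$, identity \eqref{eq:key} gives
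\[
\norm{J_k}\le C\Big(1+\sum_{j<k}\norm{x_{j+1}-x_j}\Big).
\]
The derivatives are therefore bounded whenever the iterates have finite length, as they do for the definable proximal gradient method with small steps \cite{ABS}.
\end{remark}

\section{Failure with a weaker anchor or without one}\label{sec:failure}

We identify $\R^2$ with $\mathbb C$, and $\mathrm i$ denotes the imaginary unit.

\begin{example}[The threshold on $c$ is sharp]
Let $\omega=(1+\mathrm i\theta)/(1-\mathrm i\theta)$, $T(x,\theta)=\omega x$, $S=1$ and $x_0=1$. Here $\mu=0$, and $x^*(\theta)=0$ for $\theta\neq0$. With $c=1$, that is $\beta_k=1/(k+2)$,
\[
x_k=\frac{1-\omega^{k+1}}{(k+1)(1-\omega)},\qquad
\frac{dx_k}{d\theta}=-\frac{\omega^k}{1-\omega}\,\frac{d\omega}{d\theta}+O(1/k).
\]
The derivatives do not tend to $0$ for any $\theta\ne0$. Thus the weights that are optimal for the residual \cite{Lieder} are not suitable for differentiation.
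\end{example}

Without an anchor, the iterates converge when $T$ is averaged, that is, a strict convex combination of the identity and a nonexpansive map. Their derivatives need not converge to the derivative of the limit, even for a standard method. For a convex function $h$ and a subspace $V$, the Douglas--Rachford map with relaxation parameter $3/2$ is the averaged map
\[
T_0=\tfrac14I+\tfrac34(2P_V-I)(2\prox_h-I),
\]
where $P_V$ is the orthogonal projector onto $V$ \cite{EB}.

\begin{theorem}\label{thm:fail}
There are a convex Lipschitz semialgebraic function $h\colon\R^8\to\R$, a subspace $V$, vectors $g$ and $x_0$, and a nontrivial interval $\Theta$ with the following property. For the problem
\[
\min_x\ \{h(x+\theta g):x+\theta g\in V\},
\]
the Douglas--Rachford iterates $x_{k+1}=T_0(x_k+\theta g)-\theta g$ converge to the solution $-\theta g$, uniformly on $\Theta$. Yet, for all $\theta\in\Theta$ outside a countable set,
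\[
\Big\lVert\frac{dx_k}{d\theta}+g\Big\rVert\ge\frac12\qquad\text{for all }k .
\]
\end{theorem}

For any conservative Jacobian, \eqref{eq:piggy} with $J_0=0$ returns $dx_k/d\theta$ almost everywhere. So backpropagation is wrong at almost every $\theta\in\Theta$.

The construction has two planar variables. A clock $v$ spirals slowly to $0$. It repeatedly closes a sector, which folds a segment in the variable $y$ onto itself. Since the sector closes slowly, each fold loses very little length.

For $v\ne0$, write $r=|v|$ and $\zeta=(v/r)^{1000}$, and set
\[
\alpha(v)=4\arctan\min\{1,(1-2\operatorname{Im}\zeta)_+\}\in[0,\pi],\qquad
\sigma(v)=250\,r^4(-\operatorname{Im}\zeta)_+ .
\]
Let $\Pi_\alpha$ be the projection onto the convex sector $\{0\le\arg y\le\alpha\}$. On $\Omega=\{(v,y)\in\mathbb C^2:|v|\le r_0,\ |y|\le2|v|^3\}$, define
\[
U(v,y)=\big(v-(4-\mathrm i)rv,\ (1-r^2)\Pi_{\alpha(v)}y-\sigma(v)\big),\qquad U(0,0)=0 .
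\]
This map is semialgebraic, because $e^{\mathrm i\alpha(v)}$ is a semialgebraic function of $v$. In what follows, $r_0>0$ is small and the constants do not depend on it.

\begin{claim}\label{cl:nonexp}
The map $R=(4U-I)/3$ is nonexpansive on $\Omega$.
\end{claim}

\begin{proof}
Take $(v,y),(v',y')\in\Omega$ with $r'=|v'|\le r=|v|$ and $r>0$, and write $\Delta$ for differences between the two points. Direct expansion gives
\[
\ip{rv-r'v',\Delta v}\ge\tfrac12(r+r')|\Delta v|^2,\qquad |rv-r'v'|\le(r+r')|\Delta v| .
\]
Hence $\ip{(4-\mathrm i)(rv-r'v'),\Delta v}\ge(r+r')|\Delta v|^2$. For small $r_0$, the first component of $R$ therefore satisfies $|\Delta R_1|^2\le(1-2r)|\Delta v|^2$.

For fixed $v$, the second component is
\[
R_2=\tfrac13(1-2r^2)\,y+\tfrac23(1-r^2)(2\Pi_\alpha-I)y-\tfrac43\sigma(v).
\]
It is $(1-r^2)$-Lipschitz in $y$, since $2\Pi_\alpha-I$ is nonexpansive. Next, the explicit formula for $\Pi_\alpha$ shows that $|\Pi_\alpha y'-\Pi_{\alpha'}y'|\le|\alpha-\alpha'|\,|y'|$. If $v'\neq0$, we also have $|\alpha(v)-\alpha(v')|\le C|\Delta v|/r$. As $|y'|\le2r'^3$, replacing $v$ by $v'$ changes $R_2(\cdot,y')$ by at most $Cr^2|\Delta v|$. By convexity of the square,
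\[
|\Delta R_2|^2\le\big((1-r^2)|\Delta y|+r^2C|\Delta v|\big)^2\le|\Delta y|^2+C^2r^2|\Delta v|^2 .
\]
Adding the two bounds proves the claim as soon as $C^2r_0\le2$.
\end{proof}

\begin{claim}\label{cl:fold}
For real $\theta$ with $|\theta|\le r_0^3$, the orbit $(v_k,y_k)$ of $(r_0,\theta)$ under $U$ stays in $\Omega$ and tends to $0$ uniformly in $\theta$. Outside a countable set of $\theta$, one has $|dy_k/d\theta|\ge1/2$ for all $k$.
\end{claim}

\begin{proof}
The clock does not depend on $\theta$. Let $r_k=|v_k|$ and $\tau_k=1000\arg v_k$, where the argument is continued from $\tau_0=0$. Then
\[
\tau_{k+1}-\tau_k=1000\,r_k(1+O(r_0)),\qquad \log(r_k/r_{k+1})=4r_k(1+O(r_0)).
\]
Thus $r_k\downarrow0$, $\tau_k\uparrow\infty$ and $\sum_kr_k^2\le r_0/3$. Let $k_j$ be the first index with $\tau_k\ge2\pi j$, and let $a_j=r_{k_j}^3$. Since $e^{-24\pi/1000}=0.927\ldots$, we have $0.92\le a_{j+1}/a_j\le0.93$ for small $r_0$. In particular, $\sum_jr_{k_j}\le Cr_0$.

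We show by induction that $y_{k_j}$ is real, with $|y_{k_j}|\le a_j$. Consider the steps $k_j\le k<k_{j+1}$.

In the first half of this period, $\sigma=0$. The angle $\alpha$ decreases from $\pi$ to $0$ by increments $O(r_{k_j})$, stays at $0$ for at least one step, and then increases. A point of the positive real axis is only multiplied by the factors $1-r_k^2$. A point of the negative axis is in addition carried along by the moving side of the sector, and its modulus is multiplied at each step by the cosine of the increment. It ends on the positive axis. The product of these cosines is at least $1-Cr_{k_j}$, because the increments add up to $\pi$. So the point is in $[0,a_j]$ at the end of the first half.

In the second half, $\alpha=\pi$ and the step is $y\mapsto(1-r_k^2)y-\sigma(v_k)$ on the real axis. Summing over the period,
\[
\sum_k\sigma(v_k)=\frac{1+O(r_0)}4\sum_kr_k^3(-\sin\tau_k)_+(\tau_{k+1}-\tau_k)\in[0.45\,a_j,\,0.51\,a_j],
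\]
since $0.92\,a_j\le r_k^3\le a_j$ and $\int_0^{2\pi}(-\sin)_+=2$. It follows that $|y_{k_{j+1}}|\le0.6\,a_j\le a_{j+1}$. Throughout the period, $|y_k|\le a_j\le2r_k^3$. This completes the induction and proves the first assertion.

Within the period, $y_k$ is an affine function of $y_{k_j}$ on each side of $0$. Its slope has modulus at least $(1-Cr_{k_j})\prod_l(1-r_l^2)$, with the product taken over the period. So each $y_{k_j}$ is a piecewise affine function of $\theta$ with nonzero slopes, and has finitely many zeros. Away from all these zeros,
\[
|dy_k/d\theta|\ge\prod_j(1-Cr_{k_j})\prod_l(1-r_l^2)\ge1-Cr_0\ge\tfrac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
By Claim~\ref{cl:nonexp}, the compact semialgebraic set
\[
G=\big\{\big(\tfrac12(w+Rw),\tfrac12(w-Rw)\big):w\in\Omega\big\}\subset\R^4\times\R^4
\]
is monotone, and it contains $0$. Let $h$ be its Fitzpatrick function \cite{Fitzpatrick},
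\[
h(u,u')=\max_{(a,b)\in G}\ \ip{u,b}+\ip{a,u'}-\ip{a,b},
\]
and let $V=\R^4\times\{0\}$. The function $h$ is convex, Lipschitz and semialgebraic. By monotonicity, at a point $(a,b)\in G$ the maximum is attained at $(a,b)$ itself. Hence $(b,a)\in\partial h(a,b)$. In particular, $0$ minimizes $h$ on $V$. Moreover, if $(a,b)$ is the point of $G$ associated with $w\in\Omega$, then $a+b=w$ and $\prox_h(w,w)=(a,b)$. Therefore
\[
(2\prox_h-I)(w,w)=(Rw,-Rw),\qquad T_0(w,w)=(Uw,Uw).
\]
Take $w_0=(r_0,0)$ and $f=(0,1)$ in $\mathbb C^2$, and put $x_0=(w_0,w_0)$, $g=(f,f)$ and $\Theta=[-r_0^3,r_0^3]$. Then $x_k+\theta g=(w_k,w_k)$, where $w_k=(v_k,y_k)$ is the orbit of Claim~\ref{cl:fold}. That claim gives both conclusions.
\end{proof}

\appendix
\section{Technical results}

\begin{proof}[Proof of Proposition~\ref{prop:HY}]
We use \cite[Theorem~1.3.5]{HY}, in the form given by Definitions~1.2.3 and~1.3.3(3) there with $c=2$ (numbering of arXiv:1509.02376v2). It provides a definable family of filtrations and a single constant $C$ for which the following holds.

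Let $y\in X^j\setminus X^{j-1}$. Put $j_0=j$, and let $j_1>\dots>j_m$ be the indices $i<j$ such that $X^i\neq\emptyset$ and $\dist(y,X^{i-1})\ge2\dist(y,X^i)$. Let $a_l$ be a point of $X^{j_l}$ nearest to $y$, so that $a_0=y$ and $a_l\notin X^{j_l-1}$. Write $d_l=\dist(y,X^{j_l-1})$ and $\Gamma_l=P_{a_1}\cdots P_{a_l}$, with $\Gamma_0=I$. Then
\begin{align}
\norm{(I-P_y)\Gamma_l}&\le C\norm{y-a_1}/d_l&&(1\le l\le m),\label{eq:m1}\\
\norm{(P_y-P_{y'})\Gamma_l}&\le C\norm{y-y'}/d_l&&(0\le l\le m),\label{eq:m2}
\end{align}
for all $y'\in X^j\setminus X^{j-1}$ with $\norm{y-y'}\le2d_0$. Here $d_m=\infty$, and the corresponding left-hand sides vanish.

By the choice of the indices, $\norm{y-a_l}\le\norm{y-a_{l+1}}\le2^Nd_l$ for $l<m$. So $\norm{\eta(a_l)-\eta(a_{l+1})}\le2^{N+1}\Lambda d_l$. Since $\eta$ is tangent at $a_1,\dots,a_m$,
\[
\eta(y)=\sum_{l<m}\Gamma_l\big(\eta(a_l)-\eta(a_{l+1})\big)+\Gamma_m\eta(a_m).
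\]
Together with \eqref{eq:m1} and \eqref{eq:m2}, this gives a uniform $C'$ such that
\[
\norm{(I-P_y)\eta(y)}\le C'\Lambda d_0,\qquad\norm{(P_y-P_{y'})\eta(y)}\le C'\Lambda\norm{y-y'} .
\]
The second bound is the required estimate for $y'$ as above. For any other $y'\in X^j$, we have $\norm{y-y'}\ge d_0$. Then both points are within $2\norm{y-y'}$ of $X^{j-1}$, and we apply the first bound at each of them.
\end{proof}

\begin{lemma}\label{lem:beta}
Let $\xi\colon\mathcal B(\rho)\times(0,\varepsilon]\to\R^n$ be definable, bounded, and Lipschitz in $x$ uniformly in $\beta$. There are $C,\gamma>0$ such that
\[
\norm{\xi(x,\beta)-\xi(x,\beta')}\le C|\beta^\gamma-\beta'^\gamma|
\]
for all $x$ and all small $\beta,\beta'$.
\end{lemma}

\begin{proof}
The map $\xi$ is $C^1$ on an open dense definable subset $O$ of its domain. For all small $\beta$, the slice $O_\beta$ is dense in $\mathcal B(\rho)$. With the uniform Lipschitz bound, this shows that $\xi$ is continuous for small $\beta$.

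Let $m(\beta)=\sup_{x\in O_\beta}\norm{\partial_\beta\xi(x,\beta)}\in[0,\infty]$. Choose definably $x(\beta)\in O_\beta$ at which $\norm{\partial_\beta\xi}\ge\frac12\min\{m(\beta),1/\beta\}$. At this point, for small $\beta$,
\[
\partial_\beta\xi=\frac{d}{d\beta}\big[\xi(x(\beta),\beta)\big]-D_x\xi\;x'(\beta).
\]
Both terms are $O(\beta^{\gamma-1})$ for some $\gamma>0$, by (F2). Hence $m(\beta)=O(\beta^{\gamma-1})$. For a dense set of $x$, the segment $\{x\}\times(0,\varepsilon]$ has only finitely many points outside $O$. Integrating along such segments and using continuity gives the result.
\end{proof}

\begin{lemma}[Chung \cite{Chung}]\label{lem:chung}
Let $0<\gamma<\lambda$. If a real sequence satisfies
\[
a_{k+1}\le\Big(1-\frac{\lambda}{k+k_0}\Big)a_k+O(k^{-1-\gamma}),
\]
then $a_k\le Ck^{-\gamma}$ for some $C$ and all large $k$.
\end{lemma}

\begin{proof}
From some index on, $Ck^{-\gamma}$ satisfies the reverse inequality for every large $C$. Choose $C$ so that the bound holds at that index and argue by induction.
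\end{proof}

\end{document}
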